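\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{A short proof of the matrix representation\\ for the multispecies TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract}
We give a short proof, for any number $N$ of species, that the matrices of Evans, Ferrari and Mallick represent the stationary measure of the totally asymmetric simple exclusion process on a ring. The theorem of Ferrari and Martin is proved along the way. The argument rests on two facts about height functions: the output of a queue is the lowest admissible path above its input, and a jump to the right is adjoint to a jump to the left. These take the place of the hat matrices, multiline dynamics and Yang--Baxter equations of earlier proofs.

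\section{Introduction}

The totally asymmetric simple exclusion process (TASEP), which goes back to Spitzer \cite{Spitzer}, is one of the few nonequilibrium systems whose steady state is known explicitly. On a ring with a single species the stationary measure is uniform. With two species it is not, and Derrida \emph{et al.}\ \cite{DJLS} expressed it as the trace of a product of matrices, adapting the method of \cite{DEHP}. Probabilistic and combinatorial descriptions followed \cite{FFK,Angel}, and three species were treated in \cite{MMR}.

A configuration of the $N$-TASEP on the ring $\Z_L$, $L\ge2$, is a word $\tau=\tau_1\cdots\tau_L$, where $\tau_j\in\{1,\dots,N\}$ is the class of the particle at $j$ and $\tau_j=0$ marks a hole. Across each bond $(i,i+1)$ the exchange
\begin{equation}\label{rules}
K\,J\to J\,K\qquad\text{for } 1\le K<J \text{ and for } K>J=0
\end{equation}
takes place at rate 1. The number $P_K$ of particles of class $K$ is conserved. We assume $P_2,\dots,P_N\ge1$, which is no restriction since an absent class can be removed by relabelling. We put $m_k=P_1+\dots+P_k$ and let $\Omega_N$ be the set of configurations with these particle numbers. The stationary measure on $\Omega_N$ is unique, because exchanges at the bonds $i=1,\dots,L-1$ sort every configuration into the same word $0\cdots0\,N\cdots N\cdots1\cdots1$.

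Ferrari and Martin \cite{FM07,FM06} constructed this measure from priority queues in tandem. Their proof introduces a dynamics on $N$ coupled lines, shows that it preserves the uniform measure, and shows that it projects onto the $N$-TASEP. Evans, Ferrari and Mallick \cite{EFM} converted the construction into a matrix product. They verified it algebraically for $N=3$, using auxiliary `hat' matrices, and stated it for all $N$. The general algebraic proof, which also covers partial asymmetry, is due to Prolhac, Evans and Mallick \cite{PEM}, and Arita \emph{et al.}\ \cite{AAMP} recast it as an intertwining of Markov matrices. Both rest on families of quadratic relations among the matrices. Later approaches use the Yang--Baxter equation \cite{CGW,ANP}, the tetrahedron equation \cite{KMO} or a Markov chain on affine crystals \cite{MV}.

The purpose of this note is to prove the matrix product formula for all $N$, with its normalization and its queueing interpretation, without using any of these results. The overall plan of adding one queue at a time is that of \cite{FM07,PEM,AAMP}. The difficult step in that plan is to compare the output of a queue before and after a jump. We describe the output by a minimality property in which the queue length does not appear. The comparison then takes one line, (\ref{chain}) below, and needs no case distinction on the arrivals, the contents of the queue or the classes.

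Section 2 carries this out for a single queue. Section 3 deduces stationarity for $N$ species. The matrices are defined, and the theorem is stated and proved, in Section 4, and Section 5 contains some closing comments.

\section{Two Species TASEP}

Everything we need about queues is already present in the construction for two species. We identify a set $U\subset\Z_L$ with its $L$-periodic indicator function $U(j)$, $j\in\Z$.

\subsection{The Queue of Ferrari and Martin}\label{sec:queue}

Let $U$ be a set of arrival times and $S$ a set of service times, with time running from right to left. A \emph{trajectory} of the queue is an $L$-periodic function $c:\Z\to\{0,1,2,\dots\}$ such that
\begin{equation}\label{queue}
c(j-1)=c(j)+U(j)-V(j),\qquad V(j)=\min\{c(j)+U(j),\,S(j)\}.
\end{equation}
Here $c(j)$ is the number of customers waiting just before time $j$, and $V\subset S$ is the set of departures. Summing over a period gives $|V|=|U|$.

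For the rest of this section we assume $|U|<|S|$. There is then exactly one trajectory, given by the formula of Loynes \cite{Loynes}:
\begin{equation}\label{loynes}
c(j)=\max_{t\ge j}\ \sum_{x=j+1}^{t}\,[U(x)-S(x)] .
\end{equation}
Indeed, (\ref{queue}) says that $c(j-1)=\max\{0,\,c(j)+U(j)-S(j)\}$. The sums in (\ref{loynes}) tend to $-\infty$ with $t$, so their maximum is attained, and it is periodic and obeys this recursion. Conversely, iterating the recursion expresses $c(j)$ as the maximum of the sums that end before $t$ and of $c(t)+\sum_{x=j+1}^t[U(x)-S(x)]$. Since $c$ is bounded, the last term drops out for large $t$.

We write $U^S$ for the set of departures $V$. By (\ref{loynes}) and (\ref{queue}), both $c$ and $U^S$ can only increase when $U$ is enlarged. The two species construction of \cite{Angel,FM07} places first-class particles on $U^S$ and second-class particles on the rest of $S$.

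\subsection{The Output as a Lowest Path}

A \emph{height function} of $U$ is a function $h:\Z\to\Z$ with $h(j)-h(j-1)=U(j)$. A \emph{path in $S$} is a height function of a subset of $S$. Functions are compared pointwise.

Let $h$ be a height function of $U$ and put $h^S=h+c$. By (\ref{queue}), $h^S$ is a height function of $U^S$, so it is a path in $S$ lying above $h$. If $g\ge h$ is any path in $S$, then for all $t\ge j$
\[
g(j)\ \ge\ h(t)-\sum_{x=j+1}^{t}S(x)\ =\ h(j)+\sum_{x=j+1}^{t}[U(x)-S(x)],
\]
so $g\ge h^S$ by (\ref{loynes}). Thus \emph{$h^S$ is the lowest path in $S$ above $h$}:
\begin{equation}\label{lowest}
g\ge h\iff g\ge h^S\qquad\text{for every path $g$ in $S$.}
\end{equation}

\subsection{The Effect of a Jump}

Fix a bond $(i,i+1)$. Let $r=r_i$ be the map on subsets of $\Z_L$ that moves a particle from $i$ to $i+1$ when this is possible, and let $\ell$ be the map that moves a particle from $i+1$ to $i$ when this is possible. Thus $r$ replaces $(U(i),U(i+1))$ by (minimum, maximum) and $\ell$ replaces it by (maximum, minimum). In particular both maps preserve inclusion.

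On height functions, $r$ and $\ell$ change only the values at $j\equiv i \pmod L$. They make these values respectively as low and as high as the neighbouring ones allow:
\[
(rh)(j)=\max\{h(j-1),\,h(j+1)-1\},\qquad (\ell h)(j)=\min\{h(j-1)+1,\,h(j+1)\}.
\]
The two maps are adjoint, in the sense that for any height functions $g$ and $h$
\begin{equation}\label{adjoint}
g\ge rh\iff \ell g\ge h .
\end{equation}
To see this, note that either inequality implies $g(j)\ge h(j)$ for all $j\not\equiv i$. That condition in turn gives $g\ge rg\ge rh$ and $\ell g\ge\ell h\ge h$, by the two formulas above.

We can now show that
\begin{align}
(rU)^{rS}&=r(U^S) &&\text{if } i\in S,\label{jump1}\\
(rU)^{S}&=U^S &&\text{if } i+1\notin S.\label{jump2}
\end{align}
Suppose $i\in S$, so that $\ell rS=S$. If $g$ is a path in $rS$, then $\ell g$ is a path in $S$, and (\ref{adjoint}), (\ref{lowest}), (\ref{adjoint}) give in turn
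\begin{equation}\label{chain}
g\ge rh\iff \ell g\ge h\iff \ell g\ge h^S\iff g\ge r(h^S).
\end{equation}
Since $r(h^S)$ is itself a path in $rS$, it is the lowest one above $rh$. This proves (\ref{jump1}).

Suppose next that $i+1\notin S$. Every path $g$ in $S$ then has $\ell g=g$, so by (\ref{adjoint}) it lies above $rh$ exactly when it lies above $h$. This proves (\ref{jump2}).

\medskip\noindent{\bf Remarks}
\begin{enumerate}
\item Identities (\ref{jump1}) and (\ref{jump2}) are a form of the rule by which a bell is passed from one line to the next in \cite[Section 4]{FM07}. What is offered here is their derivation from (\ref{lowest}) and (\ref{adjoint}).
\item Each of these two ingredients has a classical origin. Property (\ref{lowest}) is the minimality of the one-sided reflection map \cite{Harrison}. Property (\ref{adjoint}) is a version of the lifting property of the Bruhat order \cite[Section 2.2]{BB}, and is a duality of Siegmund's type \cite{Siegmund}.
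\end{enumerate}

\section{The $N$-Species TASEP}

\subsection{Construction by Queues in Tandem}\label{sec:tandem}

A configuration $\tau\in\Omega_N$ is the same thing as a chain of sets
\[
U_1(\tau)\subset\dots\subset U_N(\tau),\qquad U_k(\tau)=\{j:1\le\tau_j\le k\},\qquad |U_k(\tau)|=m_k .
\]
An attempted exchange (\ref{rules}) at the bond $(i,i+1)$ applies $r_i$ to every set of the chain; this is Liggett's basic coupling \cite{Liggett}. We denote the result by $r_i\tau$.

Let $\Omega_{N-1}$ have particle numbers $P_1,\dots,P_{N-1}$, with $\Omega_0=\{0\cdots0\}$. For $\sigma\in\Omega_{N-1}$ and a set $S$ of size $m_N$, define $\Phi_S\sigma\in\Omega_N$ by the chain
\begin{equation}\label{Phi}
U_1(\sigma)^S\subset\dots\subset U_{N-1}(\sigma)^S\subset S .
\end{equation}
By Section \ref{sec:queue} these sets are well defined, nested and of the right sizes. This is the priority queue of Ferrari and Martin. An \emph{$N$-line configuration} is a sequence of sets $S_1,\dots,S_N\subset\Z_L$ with $|S_k|=m_k$, and it \emph{produces} the configuration $\Phi_{S_N}\cdots\Phi_{S_1}(0\cdots0)$.

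We extend $r_i$ and $\Phi_S$ linearly to the vector spaces whose bases are the configurations, and set
\begin{equation}\label{T}
T^{(N)}=\sum_{|S|=m_N}\Phi_S,\qquad w_N=T^{(N)}w_{N-1},\qquad w_0=\ket{0\cdots0}.
\end{equation}
The component $w_N(\tau)$ counts the $N$-line configurations that produce $\tau$, so the components of $w_N$ add up to
\begin{equation}\label{Z}
Z=\prod_{k=1}^N\binom{L}{m_k}.
\end{equation}

As an illustration take $\tau=2103$, for which $S=\{1,2,4\}$. We have $\Phi_S\sigma=\tau$ exactly when $U_1(\sigma)$ is $\{2\}$ or $\{3\}$ and $U_2(\sigma)\subset\{1,2,3\}$. This leaves $\sigma=2100,\,0120,\,2010,\,0210$, with weights $3,1,2,3$. Hence $w_3(2103)=9$, in agreement with \cite[Section 3.2]{EFM}.

\subsection{Proof of Stationarity}\label{sec:stat}

The Markov matrix of the $N$-TASEP is $Q^{(N)}=\sum_{i\in\Z_L}(r_i-1)$, and we claim that $Q^{(N)}w_N=0$. Applying (\ref{jump1}) and (\ref{jump2}) to each $U_k(\sigma)$ in (\ref{Phi}) gives
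\[
r_i\Phi_S=\Phi_{r_iS}\,r_i\quad\text{if } i\in S,\qquad\qquad \Phi_S\,r_i=\Phi_S\quad\text{if } i+1\notin S .
\]
Also $r_i\Phi_S=\Phi_S$ if $i\notin S$, since site $i$ then holds a hole. Finally, $S\mapsto r_iS$ is a bijection from the sets containing $i$ to the sets containing $i+1$, because it acts on them by transposing the two sites. Writing $T=T^{(N)}$ and summing over sets of size $m_N$, we obtain
\[
r_i\,T=\sum_{S\ni i+1}\Phi_S\,r_i+\sum_{S\not\ni i}\Phi_S,\qquad\qquad
T\,r_i=\sum_{S\ni i+1}\Phi_S\,r_i+\sum_{S\not\ni i+1}\Phi_S .
\]
With $T_i=\sum_{S\not\ni i}\Phi_S$ the difference is
\begin{equation}\label{telescope}
r_i\,T-T\,r_i=T_i-T_{i+1},
\end{equation}
which sums to zero around the ring. Therefore
\begin{equation}\label{intertwine}
Q^{(N)}\,T^{(N)}=T^{(N)}\,Q^{(N-1)} .
\end{equation}
As $Q^{(0)}=0$, induction gives $Q^{(N)}w_N=0$. So $w_N/Z$ is the stationary measure, which is the theorem of Ferrari and Martin on the ring.

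\section{The Matrix Product Formulation}

\subsection{The Hierarchical Ansatz of Evans, Ferrari and Mallick}

On the space with basis $\ket0,\ket1,\ket2,\dots$ define
\[
\epsilon\ket n=\ket{n+1},\qquad \delta\ket{n+1}=\ket n,\qquad \delta\ket0=0,\qquad A=\ket0\langle0| .
\]
On the tensor product of $N-1$ copies of this space, let $\epsilon_k,\delta_k,A_k$ act on the $k$th factor. The matrices of \cite[Section 5]{EFM} are given by $X^{(0)}_0=1$ and
\begin{equation}\label{X}
X^{(N)}_K=\sum_{M=0}^{N-1}a_{KM}\otimes X^{(N-1)}_M,\qquad 0\le K\le N .
\end{equation}
The nonzero $a_{KM}$ are the following, where $K$ and $M$ range over $1,\dots,N-1$:
\begin{equation}\label{a}
\begin{aligned}
a_{00}&=\one, & a_{K0}&=A_1\cdots A_{K-1}\,\delta_K,\\
a_{0M}&=\epsilon_M, & a_{KK}&=A_1\cdots A_{K-1},\\
a_{N0}&=A_1\cdots A_{N-1},\qquad & a_{KM}&=A_1\cdots A_{K-1}\,\delta_K\,\epsilon_M\quad(K<M).
\end{aligned}
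\end{equation}
For $N=2$ one finds the matrices $E=\one+\epsilon$, $D=\one+\delta$ and $A$ of \cite{DJLS}, and for $N=3$ those of \cite[Section 4.2]{EFM}. A trace means the sum of the diagonal entries, all of which are nonnegative.

\medskip\noindent{\bf Theorem.}
\emph{Let $N\ge1$ and $P_2,\dots,P_N\ge1$. For every $\tau\in\Omega_N$ the weight
\[
W_N(\tau)=\Tr\big(X^{(N)}_{\tau_1}\cdots X^{(N)}_{\tau_L}\big)
\]
is finite and equals the number of $N$-line configurations that produce $\tau$. The stationary probability of $\tau$ in the $N$-TASEP is $W_N(\tau)/Z$, with $Z$ given by (\ref{Z}).}

\medskip\noindent
After Section \ref{sec:stat} it remains only to show that $W_N=w_N$.

\subsection{The Matrices as an Arrival Followed by a Service}

Put $\epsilon_0=s_0=\one$, $s_K=A_1\cdots A_{K-1}\delta_K$ for $1\le K<N$, and $s_N=A_1\cdots A_{N-1}$. Because $\delta\epsilon=\one$ and $A\epsilon=0$, the list (\ref{a}), together with the vanishing entries, reduces to
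\begin{equation}\label{factor}
a_{KM}=s_K\,\epsilon_M .
\end{equation}
As in \cite{EFM}, we read a basis vector $\ket n=\ket{n_1,\dots,n_{N-1}}$ as a queue holding $n_k$ customers of class $k$. For $M\ge1$, $\epsilon_M$ adds a customer of class $M$. For $1\le K<N$, $s_K$ removes a customer of class $K$ if $K$ is the smallest class present, and gives zero otherwise. The matrix $s_N$ keeps the empty queue and sends every other basis vector to zero.

\subsection{Proof of the Matrix Product Formula}

Fix $\tau\in\Omega_N$ and let $S=U_N(\tau)$. Expanding (\ref{X}) gives
\begin{equation}\label{expand}
W_N(\tau)=\sum_{\sigma\in\{0,\dots,N-1\}^L}\Tr\big(a_{\tau_1\sigma_1}\cdots a_{\tau_L\sigma_L}\big)\,W_{N-1}(\sigma).
\end{equation}
This is valid with the convention $0\cdot\infty=0$, since all entries are nonnegative.

Each $a_{KM}$ sends a basis vector to a basis vector or to zero. So the trace in (\ref{expand}) counts the $L$-periodic sequences $n(j)$ with
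\begin{equation}\label{step}
a_{\tau_j\sigma_j}\ket{n(j)}=\ket{n(j-1)}\qquad\text{for all } j .
\end{equation}
Let $c_k=n_1+\dots+n_k$. By (\ref{factor}), step $j$ first admits the arrival $\sigma_j$, if there is one. A customer of class at most $k$ then leaves exactly when $j\in S$ and such a customer is present, and this must happen exactly when $1\le\tau_j\le k$. Hence (\ref{step}) is equivalent to the statement that, for each $k=1,\dots,N-1$,
\begin{equation}\label{levels}
c_k\ \text{ satisfies (\ref{queue}) with }\ U=U_k(\sigma)\ \text{ and }\ V=U_k(\tau).
\end{equation}

If (\ref{levels}) has a solution, then $|U_k(\sigma)|=|U_k(\tau)|=m_k<|S|$ for each $k<N$, so $\sigma\in\Omega_{N-1}$. By Section \ref{sec:queue} the solution is unique and $U_k(\tau)=U_k(\sigma)^S$, that is, $\tau=\Phi_S\sigma$. Conversely, if $\sigma\in\Omega_{N-1}$ and $\tau=\Phi_S\sigma$, the functions (\ref{loynes}) solve (\ref{levels}). They satisfy $0\le c_1\le\dots\le c_{N-1}$, so they come from a sequence $n(j)$.

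The trace in (\ref{expand}) is therefore 1 if $\sigma\in\Omega_{N-1}$ and $\Phi_S\sigma=\tau$, and 0 otherwise. No service set other than $S=U_N(\tau)$ can produce $\tau$, so (\ref{expand}) reads $W_N=T^{(N)}W_{N-1}$. Since $W_0=w_0$, we conclude from (\ref{T}) that $W_N=w_N$. This proves the theorem.

\section{Discussion}

We have derived the queueing construction and the matrix product formula from two equivalences, (\ref{lowest}) and (\ref{adjoint}). Both concern a single species, and the passage to $N$ species only applies their consequences to each set of a chain. No relation among the matrices is needed beyond $\delta\epsilon=\one$ and $A\epsilon=0$, and no process other than the TASEP itself is introduced.

The cancellation that hat matrices provide in \cite{EFM,PEM} appears here as (\ref{telescope}), where $T_i$ is just the part of the transfer matrix that leaves site $i$ empty. The resulting relation (\ref{intertwine}) is one of the intertwinings of \cite{AAMP}. It lifts every eigenvector of $Q^{(N-1)}$ that $T^{(N)}$ does not annihilate, not only the stationary one.

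The argument is specific to total asymmetry. For the partially asymmetric process the queue is random \cite{Martin} and its output is no longer a lowest path, so the corresponding formula of \cite{PEM} is not covered. It would be interesting to know whether (\ref{chain}) has an averaged counterpart in that setting.

\end{document}
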